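\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\re}{\mathbb{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\la}{\lambda}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Wig}{Wig}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\title{Wave front sets of solutions to Schr\"odinger equations\\
with a potential of quadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
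\begin{document}
\maketitle

\begin{abstract}
For sub-quadratic potentials, Kato and Ito characterized the wave front set of a solution of the Schr\"odinger equation by the wave packet transform of the initial datum along classical orbits. We treat all time dependent potentials that are symbols of order two, using wave packets moved by the linearized flow. The characterization holds for $\omega t<\pi$, where $\omega^2$ is the upper bound of the Hessian at infinity. For all times it holds up to one Sobolev derivative beyond the regularity of the datum. Both limits are sharp. Explicitly corrected wave packets give a characterization for all times. We also find the optimal range of the scaling exponent in the theorem of Kato and Ito.
\end{abstract}

\section{Introduction}
We study the singularities of solutions to
\begin{equation}\label{LS}
\begin{cases}
i\partial_s u+\frac12\triangle u-V(s,x)u=0,&(s,x)\in\re\times\re^n,\\
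u(0,x)=u_0(x),&x\in\re^n.
\end{cases}
\end{equation}
Put $\br{x}=(1+|x|^2)^{1/2}$. We say that a real function $V\in C^\infty(\re\times\re^n)$ has \emph{order $\rho$} if
\[
|\partial_x^\alpha V(s,x)|\le C_\alpha\br{x}^{\rho-|\alpha|}\quad\text{for all }\alpha .
\]
For $\rho<2$, K.~Kato and S.~Ito \cite{KI} read off the wave front set of $u(t)$ from a wave packet transform of $u_0$. Our aim is to settle the critical case.

\begin{assumption}\label{ass}
The potential $V$ has order $2$.
\end{assumption}

This is assumed throughout. No homogeneity, sign condition or closeness to a quadratic form is required. We fix a time $t\ge0$; negative times reduce to positive ones by complex conjugation. Define $\omega\ge0$ by
\[
\omega^2=\max\Big\{0,\ \limsup_{|x|\to\infty}\ \sup_{0\le s\le t,\ |e|=1}\nabla^2V(s,x)e\cdot e\Big\}.
\]
We take data in the spaces $\Sigma^m$, $m\in\re$, with norm $\|f\|_m=\|(1+|x|^2-\triangle)^{m/2}f\|_{L^2}$. Thus $\Sigma^0=L^2$ and $\bigcup_m\Sigma^m=\calS'$. For $z=(x,\xi)$ put $T_z\varphi(y)=e^{iy\cdot\xi}\varphi(y-x)$. The wave packet transform \cite{CF} with basic wave packet $\varphi\in\calS\setminus\{0\}$ is
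\[
W_\varphi f(z)=\br{f,T_z\varphi}=\int\overline{\varphi(y-x)}f(y)e^{-iy\cdot\xi}dy .
\]

The statements need some more notation. Let $z(s)=(x(s),\xi(s))$ solve
\[
\dot x(s)=\xi(s),\qquad\dot\xi(s)=-\nabla V(s,x(s)),\qquad z(t)=z=(x,\xi),
\]
and put
\[
\Phi(z)=z(0),\qquad A_z(s)=\partial x(s)/\partial x,\qquad B_z(s)=\partial x(s)/\partial\xi .
\]
Let $M_z(s)$ be the propagator from time $t$ to time $s$ of the quadratic Hamiltonian
\[
-\tfrac12\triangle_y+\tfrac12\nabla^2V(s,x(s))y\cdot y,
\]
and let $M_z=M_z(0)$. This is a metaplectic operator associated with the matrix $D\Phi(z)$. For $0<b<1$ and $\la\ge1$ put $\varphi_\la(y)=\la^{nb/2}\varphi(\la^by)$ and
\begin{equation}\label{F}
F_\la(z)=W_{M_z\varphi_\la}u_0(\Phi(z)).
\end{equation}
For $\Omega\Subset\re^n\times(\re^n\setminus\{0\})$ put $\Omega_\la=\{(x,\la\xi):(x,\xi)\in\Omega\}$. Let $\sigma\in\re\cup\{\infty\}$. We say that $u_0$ satisfies $(C_\sigma)$ at $(x_0,\xi_0)$ if, for some open neighborhood $\Omega$ of this point,
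\begin{align*}
&\int_1^\infty\la^{2\sigma-1}\|F_\la\|_{L^2(\Omega_\la)}^2d\la<\infty&&(\sigma\in\re),\\
&\sup_{z\in\Omega_\la}|F_\la(z)|\le C_N\la^{-N}\quad\text{for all }N\text{ and all }\la\ge1&&(\sigma=\infty).
\end{align*}
We write $WF_\sigma$ for the $H^\sigma$ wave front set and $WF_\infty=WF$ for the usual one. Our main result is as follows.

\begin{theorem}\label{main}
Let $0<b<1/2$, $\varphi\in\calS\setminus\{0\}$, $u_0\in\Sigma^m$ and $\xi_0\ne0$. The equivalence
\begin{equation}\label{equiv}
(x_0,\xi_0)\notin WF_\sigma(u(t))\iff u_0\text{ satisfies }(C_\sigma)\text{ at }(x_0,\xi_0)
\end{equation}
holds in each of the following cases.
\begin{enumerate}
\item[(i)] $\omega t<\pi$ and $\sigma\le\infty$.
\item[(ii)] $t$ is arbitrary and $\sigma\le m+1$.
\item[(iii)] $t$ is arbitrary, $\sigma\le\infty$, and there are $\epsilon>0$ and a neighborhood $\Omega$ of $(x_0,\xi_0)$ such that
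\begin{equation}\label{ND}
\|B_z(s)\|\le C\la^{-\epsilon}\br{x(s)}\qquad(0\le s\le t,\ z\in\Omega_\la,\ \la\ge1).
\end{equation}
\end{enumerate}
\end{theorem}

Neither $\omega t<\pi$ in (i) nor $\sigma\le m+1$ in (ii) can be relaxed. Beyond these limits both implications in \eqref{equiv} fail. Below $e_1,\dots,e_n$ is the standard basis.

\begin{theorem}\label{sharp}
Let $n\ge2$ and $V(x)=\frac12x_1^2+e^{-|x|^2}$, so that $\omega=1$. Let $t\ge\pi$, $0<b<1/2$ and $\varphi\in\calS\setminus\{0\}$. There are solutions $u,\tilde u$ with data $u_0,\tilde u_0\in L^2$ such that:
\begin{enumerate}
\item[(a)] $u_0$ satisfies $(C_\infty)$ at $(0,e_1)$, but $(0,e_1)\in WF_\sigma(u(t))$ for every $\sigma>1$;
\item[(b)] $\tilde u(t)$ vanishes near $0$, but $\tilde u_0$ satisfies $(C_\sigma)$ at $(0,e_1)$ for no $\sigma>1$.
\end{enumerate}
For $n=1$ and any $t>0$, the same holds for a suitable time dependent $V$ of order $2$.
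\end{theorem}

A characterization for all times is restored by correcting the basic wave packet. Put
\begin{gather*}
\calR_z(s,y)=V(s,x(s)+y)-\sum_{|\alpha|\le2}\partial^\alpha V(s,x(s))\frac{y^\alpha}{\alpha!},\\
R_z(s)=M_z(s)^{-1}\calR_z(s,\cdot)M_z(s),\\
E_z^J=I+\sum_{k=1}^Ji^k\int_{0<s_1<\dots<s_k<t}R_z(s_1)\cdots R_z(s_k)\,ds_1\cdots ds_k .
\end{gather*}
The operator $R_z(s)$ has Weyl symbol $\calR_z(s,A_z(s)y+B_z(s)\eta)$. Hence $E_z^J$ is computed from $V$ and one classical orbit by finitely many integrations.

\begin{theorem}\label{corrected}
Let $0<b<1/3$, $\varphi\in\calS\setminus\{0\}$ and $u_0\in\calS'$, and let $t$ be arbitrary. Then $(x_0,\xi_0)\notin WF(u(t))$ if and only if $(x_0,\xi_0)$ has a neighborhood $\Omega$ such that, for every $N$ and all sufficiently large $J$,
\[
\sup_{z\in\Omega_\la}\big|W_{M_zE_z^J\varphi_\la}u_0(\Phi(z))\big|=O(\la^{-N}).
\]
\end{theorem}

For the potentials of \cite{KI,IK}, the basic wave packet may be taken independent of $z$.

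\begin{corollary}\label{cor}
Let $V=\frac12q(s)|x|^2+v(s,x)$, where $q$ is real, smooth and bounded and $v$ has order $\rho<2$. Replace $M_z$ in \eqref{F} by the propagator $M$ of $-\frac12\triangle+\frac12q(s)|x|^2$ from time $t$ to time $0$. Then \eqref{equiv} holds for all $t$, $\sigma\le\infty$, $u_0\in\calS'$ and $\varphi\in\calS\setminus\{0\}$, provided that
\[
0<b<\kappa:=\min(1,2-\rho).
\]
\end{corollary}

The ranges of $b$ in Theorem \ref{main} and Corollary \ref{cor} are optimal.

\begin{proposition}\label{sharpb}
Let $t>0$ and $\varphi(y)=e^{-|y|^2}$.
\begin{enumerate}
\item[(a)] There is $V$ of order $2$ with $\omega t<\pi$ for which \eqref{equiv} with $\sigma=\infty$ fails for every $b\in[1/2,1)$.
\item[(b)] For $1<\rho<2$ and $q=0$ there is $v$ of order $\rho$ for which the conclusion of Corollary \ref{cor} fails for every $b\in[2-\rho,1)$.
\end{enumerate}
\end{proposition}

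\begin{remark}
The main theorem of \cite{KI} is the case $q=0$, $\sigma=\infty$, $u_0\in L^2$, $b=\kappa/4$ of Corollary \ref{cor}, with the decay condition imposed for all $\varphi$. Its formulation with conic neighborhoods follows from ours by compactness. The main theorem of \cite{IK} is the case $q=1$, $\sigma=\infty$, $b<\min(1/2,(2-\rho)/2)$.
\end{remark}

\begin{remark}
Condition \eqref{ND} allows an orbit to return near the origin only when it is nearly focused there. We show that it is sufficient and do not claim that it is necessary. We prove nothing for super-quadratic potentials. For these, K.~Yajima \cite{Y} found that the one-dimensional fundamental solution is nowhere smooth.
\end{remark}

The wave front set of $u(t)$ was first described in terms of $u_0$ by A.~Hassell and J.~Wunsch \cite{HW} and by S.~Nakamura \cite{N}. Nakamura allows long-range metrics and time independent sub-quadratic potentials. The method of \cite{KI} rests on the description of $WF$ by wave packets in \cite{Fo,KKI}. It has been extended to $H^\sigma$ wave front sets \cite{AK}, variable coefficients \cite{KOY}, sub-linear vector potentials \cite{AM} and fractional Laplacians \cite{KMS}.

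For quadratic growth, the earlier results on $WF(u(t))$ known to us concern an exact quadratic form with a perturbation of lower order; see \cite{Z,KRY,D1,MN,IK}. Ito and Kato \cite{IK} present their theorem as a partial answer to a conjecture of Yajima, that for such growth singularities follow the high energy limit of the classical orbits. If this is read as the equivalence \eqref{equiv}, Theorems \ref{main} and \ref{sharp} say how far it is true for symbols of order $2$. That perturbing a harmonic oscillator can create weaker singularities is due to S.~Doi; see \cite{D2}. The example in Theorem \ref{sharp} is of this kind, and we do not claim the phenomenon as new.

Moving a wave packet by the linearized flow and expanding the remainder is a classical device \cite{Ha,CR}. So is building propagators from superpositions of packets; see for instance \cite{MMT}. Our proof combines two further points. First, the Taylor remainder of $V$ is small after integration along a fast orbit, and it nearly preserves the support of a compactly supported wave packet. Second, $(C_\sigma)$ does not depend on the choice of the packets, whether or not \eqref{equiv} holds.

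\section{Preliminaries}
This section collects standard facts and the estimates for classical orbits. We write $\|\cdot\|$ for the $L^2$ norm and the operator norm, and $O(\la^{-\infty})$ for a quantity that is $O(\la^{-N})$ for every $N$.

\begin{definition}[Wave front sets]
Let $f\in\calS'$ and $\sigma\in\re$. We have $(x_0,\xi_0)\notin WF_\sigma(f)$ when $\br{\xi}^\sigma\widehat{\chi f}\in L^2(\Gamma)$ for some $\chi\in C_0^\infty$ with $\chi(x_0)\ne0$ and some open cone $\Gamma\ni\xi_0$. The set $WF(f)$ is defined in the same way, with rapid decay of $\widehat{\chi f}$ in $\Gamma$.
\end{definition}

Recall that $WF(f)$ is the closure of $\bigcup_{\sigma\in\re}WF_\sigma(f)$. Also, a compact set misses $WF_\sigma(f)$ if and only if it misses $WF(f-f_1)$ for some $f_1\in H^\sigma$ \cite[\S8.1, \S18.1]{Ho}. Put
\[
I_\sigma(G,\Omega)=\int_1^\infty\la^{2\sigma-1}\|G\|^2_{L^2(\Omega_\la)}d\la .
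\]
By Fubini's theorem, $I_\sigma(G,\Omega)\le C\int\br{z}^{2\sigma}|G|^2dz$.

Let $\phi\in C_0^\infty(\{|y|<r\})$ with $\phi(0)\neq0$. Then $W_\phi f(x,\cdot)$ is the Fourier transform of $\overline{\phi(\cdot-x)}f$. Fubini's theorem and the facts just recalled give the following for open $\Omega$.
\begin{enumerate}
\item[(W1)] If $I_\sigma(W_\phi f,\Omega)<\infty$, then $\Omega\cap WF_\sigma(f)=\emptyset$.
\item[(W2)] Let $\Omega\cap WF_\sigma(f)=\emptyset$, $\Omega'\Subset\Omega$ and $r<\dist(\Omega',\partial\Omega)$. If $\sigma\in\re$, then $I_\sigma(W_\phi f,\Omega')<\infty$. If $\sigma=\infty$, then $W_\phi f=O(\la^{-\infty})$ on $\Omega'_\la$.
\end{enumerate}

\paragraph{Propagators.}
Let $P(s,y)$ be a smooth real potential with
\begin{equation}\label{pot}
|\nabla P|\le C\br{y},\qquad|\partial_y^\alpha P|\le C_\alpha\quad(|\alpha|\ge2).
\end{equation}
Its propagator is unitary on $L^2$ and preserves $\calS$ and $\calS'$ \cite{Fu}. For an integer $k\ge0$, the norm $\|f\|_k$ is equivalent to $\sum_{|\alpha+\beta|\le k}\|y^\alpha\partial^\beta f\|$. For $|\alpha+\beta|\le k$, the commutator of $y^\alpha\partial^\beta$ with $-\frac12\triangle+P$ maps $\Sigma^k$ to $L^2$. By Gronwall's inequality, the propagator is bounded on $\Sigma^k$ for times in $[0,t]$, with a bound depending only on $k$, $n$, $t$ and the constants in \eqref{pot}. We write $U(s,s')$ for the propagator of \eqref{LS}.

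For integers $k\ge0$ we have $\|\varphi_\la\|_k\le C\la^{bk}$ and
\begin{equation}\label{T}
\|T_wf\|_k\le C\br{w}^k\|f\|_k,\qquad|\br{T_wf,g}|\le C\br{w}^{-k}\|f\|_k\|g\|_k .
\end{equation}
Both estimates follow by commuting $T_w$ with $y_j$ and $\partial_j$.

\paragraph{Weyl calculus.}
We write $\Op(a)$ for the Weyl quantization of $a$, and
\[
\Wig f(y,\eta)=(2\pi)^{-n}\int f(y+p/2)\overline{f(y-p/2)}e^{-ip\cdot\eta}dp .
\]
The following facts are in \cite[Chapters 1, 2, 4]{Fo} and \cite[\S18.5, \S18.6]{Ho}. The operator $(2\pi)^{-n}\br{\cdot,f}f$ has Weyl symbol $\Wig f$, and $\int\Wig f=\|f\|^2$. We have $\|\Op(a)\|\le\pi^{-n}\|a\|_{L^1}$ and
\begin{equation}\label{moyal}
|\br{f,g}|^2=(2\pi)^n\int\Wig f\,\Wig g,\qquad|\Wig f|\le\pi^{-n}\|f\|^2 .
\end{equation}
If $\mu$ is the propagator of a quadratic Hamiltonian with classical flow $S$, then
\[
\mu^{-1}\Op(a)\mu=\Op(a\circ S),\qquad\Wig(T_w\mu f)=(\Wig f)(S^{-1}(\cdot-w)).
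\]
If $|\partial^\alpha a(w)|\le C_\alpha\br{w}^k$ for all $\alpha$, then $\Op(a):\Sigma^k\to L^2$ is bounded in terms of finitely many $C_\alpha$. For $k=0$ this is the Calder\'on--Vaillancourt theorem.

\begin{lemma}\label{orbit}
The map $\Phi$ preserves volume, $\br{\Phi(z)}$ is comparable to $\br{z}$, and $A_z(s)$ and $B_z(s)$ are bounded. All derivatives of positive order of $\Phi$ and $\Phi^{-1}$ are bounded. For $|z|\ge2$ the following hold.
\begin{enumerate}
\item[(i)] $\int_0^t\br{x(s)}^{-p}ds$ is $O(|z|^{-1})$ if $p>1$, and $O(|z|^{-p}\log|z|)$ if $0<p\le1$.
\item[(ii)] $\partial^\alpha\Phi(z)=O(|z|^{-1}\log|z|)$ for $|\alpha|\ge2$.
\item[(iii)] For $V$ as in Corollary \ref{cor}, $D\Phi(z)=S+O(|z|^{-\kappa}\log|z|)$, where $S$ is the classical flow associated with $M$.
\end{enumerate}
Moreover, \eqref{ND} holds at every $(x_0,\xi_0)$ if $\omega t<\pi$, or if $V$ is as in Corollary \ref{cor}.
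\end{lemma}

The proof is in Appendix \ref{app}. We shall also use a Bessel inequality. If $r_z\in\calS$ depends measurably on $z$ and $k$ is large in terms of $m$ and $n$, then
\begin{equation}\label{bessel}
\int\br{z}^{2m}|\br{f,T_{\Phi(z)}r_z}|^2dz\le C\|f\|_m^2\sup_z\|r_z\|_k^2 .
\end{equation}
Indeed, let $\varphi_0$ be a Gaussian. The inversion formula and \eqref{T} give
\[
|\br{f,T_wr}|\le C\|r\|_k\,\big(|W_{\varphi_0}f|*\br{\cdot}^{-k}\big)(w).
\]
The norm $\|\br{w}^mW_{\varphi_0}f\|_{L^2}$ is equivalent to $\|f\|_m$ \cite{BCG}. So \eqref{bessel} follows from Young's inequality and the change of variables $w=\Phi(z)$.

\section{Proofs of Theorems \ref{main}, \ref{corrected} and Corollary \ref{cor}}
The argument has three steps. Step 1 follows a single wave packet under the exact evolution. Step 2 introduces families of packets adapted to $\Phi$. Step 3 shows that any two such families detect the same decay of $u_0$.

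\subsection*{Step 1. Evolution of one wave packet}
\begin{lemma}\label{dyn}
There are real numbers $\gamma_z$ and operators $E_z$ such that
\begin{equation}\label{rep}
U(0,t)T_z=e^{i\gamma_z}T_{\Phi(z)}M_zE_z .
\end{equation}
The operators $M_z(s)^{\pm1}$ and $E_z$ are uniformly bounded on each $\Sigma^k$. For $|z|\ge2$ and integers $k,J\ge0$,
\begin{equation}\label{dyson}
\|(E_z-E_z^J)f\|_k\le C(|z|^{-1}\log|z|)^{J+1}\|f\|_{k+3J+3}.
\end{equation}
If $\phi,\chi\in C_0^\infty$ and $\chi=1$ near $\supp\phi$, then
\begin{equation}\label{tail}
\|(1-\chi)E_z\phi\|_k\le C\br{z}^{-1}.
\end{equation}
Under \eqref{ND}, the left side of \eqref{tail} is $O(\la^{-\infty})$ for $z\in\Omega_\la$.
\end{lemma}

\begin{proof}
Define $\gamma(s)$ by $\gamma(t)=0$ and $\dot\gamma=x\cdot\nabla V-V-\frac12|\xi|^2$ along the orbit. By direct substitution, $e^{i\gamma(s)}T_{z(s)}v(s)$ solves the equation in \eqref{LS} if and only if $v$ solves the Schr\"odinger equation with potential
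\[
\tfrac12\nabla^2V(s,x(s))y\cdot y+\calR_z(s,y).
\]
This potential and its quadratic part satisfy \eqref{pot} uniformly in $z$. Write its propagator from time $t$ to time $s$ as $M_z(s)E_z(s)$, and put $E_z=E_z(0)$, $\gamma_z=\gamma(0)$. This gives \eqref{rep}, the uniform bounds, and
\begin{equation}\label{duh}
E_z(s)=I+i\int_s^tR_z(s')E_z(s')ds' .
\end{equation}

For every $\alpha$ we have
\[
|\partial_y^\alpha\calR_z(s,y)|\le C_\alpha\br{x(s)}^{-1}\br{y}^3 .
\]
For $|y|\le\br{x(s)}/2$ this follows from Taylor's formula and the decay of the derivatives of $V$ of order at least $3$. For the other $y$ it follows from $|\partial^\alpha_y\calR_z|\le C_\alpha\br{y}^2$. Hence $R_z(s):\Sigma^{k+3}\to\Sigma^k$ has norm at most $C\br{x(s)}^{-1}$. Iterating \eqref{duh} and using Lemma \ref{orbit}(i), we obtain \eqref{dyson}.

Now let $\chi_1,\chi_2\in C_0^\infty$ with $\chi_2=1$ near $\supp\chi_1$. We claim that, for each integer $l\ge2$ and uniformly for $f$ in a bounded subset of $\calS$,
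\begin{equation}\label{local}
\|(1-\chi_2)R_z(s)\chi_1f\|_k\le C\big(\|B_z(s)\|/\br{x(s)}\big)^{2l-2}.
\end{equation}
Write $A=A_z(s)$ and $B=B_z(s)$, and let $a(y,\eta)=\calR_z(s,Ay+B\eta)$ be the symbol of $R_z(s)$. Every derivative of $\triangle_\eta^la$ is bounded by
\[
C\|B\|^{2l}\br{x(s)+Ay+B\eta}^{2-2l}\le C\big(\|B\|/\br{x(s)}\big)^{2l-2}\br{(y,\eta)}^{2l-2}.
\]
Integration by parts in $\eta$ shows that $(1-\chi_2)R_z(s)\chi_1$ has kernel
\[
(2\pi)^{-n}\int e^{i(y-\tilde y)\cdot\eta}\,\frac{(1-\chi_2(y))\chi_1(\tilde y)}{|y-\tilde y|^{2l}}\,\big((-\triangle_\eta)^la\big)\Big(\frac{y+\tilde y}2,\eta\Big)d\eta .
\]
The quotient is smooth with bounded derivatives. An amplitude whose derivatives all have a fixed polynomial growth defines a continuous operator on $\calS$, with bounds linear in those of the amplitude. (Integrate by parts in $\tilde y$ and $\eta$.) This proves \eqref{local}.

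Apply \eqref{dyson} with $J=1$ and \eqref{local} with $l=2$. Since $(1-\chi)\phi=0$,
\[
\|(1-\chi)E_z\phi\|_k\le C\int_0^t\br{x(s)}^{-2}ds+C|z|^{-2}\log^2|z|\le C|z|^{-1}.
\]
This is \eqref{tail}, the case $|z|\le2$ being trivial.

Finally assume \eqref{ND}. Then the left side of \eqref{local} is $O(\la^{-\infty})$ for $z\in\Omega_\la$. Given $J$, choose cut-off functions $\chi_0,\dots,\chi_J=\chi$ such that $\chi_0\phi=\phi$ and each equals $1$ near the support of the preceding one. Insert them between the factors of $R_z(s_1)\cdots R_z(s_j)\phi$, $j\le J$. Each insertion costs $O(\la^{-\infty})$ in $\calS$. Hence $\|(1-\chi)E^J_z\phi\|_k=O(\la^{-\infty})$. As $J$ is arbitrary, \eqref{dyson} finishes the proof.
\end{proof}

\subsection*{Step 2. Families of wave packets}
Fix $(x_0,\xi_0)$ and let $Z$ be the open ball in $\re^{2n}$ with center $(0,\xi_0)$ and radius $|\xi_0|/2$. Take $\theta\in C_0^\infty(Z)$ with $0\le\theta\le1$ and $\theta=1$ on the concentric ball of radius $|\xi_0|/3$. Put
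\[
\theta_\la(z)=\theta(z/\la),\qquad\vartheta_\la=\theta_\la\circ\Phi^{-1},\qquad d_\la(z,z')=|x-x'|+|\xi-\xi'|/\la .
\]
From now on, neighborhoods $\Omega$ lie in $\{|x-x_0|<1,\ |\xi-\xi_0|<|\xi_0|/4\}$, and $\la$ is large. Then $\Omega_\la$ is at distance at least $c\la$ from $\{\theta_\la\ne1\}$.

\begin{definition}
Let $g_z\in\calS$, $z\in\la Z$, be a family that is measurable in $z$ and may depend on $\la$. We call it an \emph{$(r,\delta)$-frame} if the following hold uniformly in $z$.
\begin{enumerate}
\item[(F1)] For some $b\in[0,1)$ and all $k\ge0$, $\|T_{\Phi(z)}^{-1}g_z\|_k\le C_k\la^{bk}$.
\item[(F2)] $\int_{d_\la(w,z)>r}|\Wig g_z(\Phi(w))|\,dw=O(\la^{-\infty})$.
\item[(F3)] The operator $P_g=(2\pi)^{-n}\int\theta_\la(z)\br{\cdot,g_z}g_z\,dz$ satisfies $\|P_g-\Op(\vartheta_\la)\|\le C\la^{-\delta}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{frames}
\begin{enumerate}
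\item[(a)] Let $\|\varphi\|=1$. Let $g_z=T_{\Phi(z)}M_z\varphi_\la$ with $0<b<1/2$, or, for $V$ as in Corollary \ref{cor}, $g_z=T_{\Phi(z)}M\varphi_\la$ with $0<b<\kappa$. There is $\delta>0$ such that $g$ is an $(r,\delta)$-frame for every $r>0$.
\item[(b)] Let $\phi\in C_0^\infty$ with $\|\phi\|=1$. Let $\psi_z$ be supported in $\{|y|\le r/2\}$, with $\|\psi_z-\phi\|_k\le C_k\la^{-1/2}$ for all $k$. Then $f_z=T_{\Phi(z)}M_z\psi_z$ is an $(r,1/2)$-frame.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Property (F1) is clear. Let $S_z=D\Phi(z)$ in the first case and $S_z=S$ in the second. Then
\[
\Wig g_z(\Phi(z)+S_z\zeta)=\calW_\la(\zeta),\qquad\calW_\la(y,\eta)=\Wig\varphi(\la^by,\la^{-b}\eta).
\]
Note that $\int\calW_\la=1$ and that $\|\calW_\la\|_{L^1}$ is independent of $\la$. Choose $b'>b$ with $b'<1/2$ in the first case and $b'<\kappa$ in the second. By Lemma \ref{orbit}(ii) or (iii), we have $\Phi(z+\zeta)=\Phi(z)+S_z\zeta+o(1)$ for $|\zeta|\le2\la^{b'}$. Since $\Phi^{-1}$ is Lipschitz,
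\begin{equation}\label{lin}
\Phi^{-1}(\Phi(z)+S_z\zeta)=z+\zeta+o(1)\qquad(|\zeta|\le2\la^{b'}).
\end{equation}
Outside $\{|y|\le r/2,\ |\eta|\le\la^{b'}\}$ the $L^1$ norm of $\calW_\la$ is $O(\la^{-\infty})$. So \eqref{lin} gives (F2).

For (F3), put $\Phi_\zeta(z)=\Phi(z)+S_z\zeta$. The symbol of $P_g$ is
\[
\int\theta_\la(z)\Wig g_z\,dz=\int\calW_\la(\zeta)\,a_\zeta\,d\zeta ,
\]
where $a_\zeta$ is the push-forward of the measure $\theta_\la dz$ by $\Phi_\zeta$. The part with $|\zeta|>\la^{b'}$ has $L^1$ norm $O(\la^{-\infty})$, so it contributes $O(\la^{-\infty})$ to the operator norm.

Let $|\zeta|\le\la^{b'}$ and fix $0<\delta<1-b'$. On $\la Z$ we have $\Phi_\zeta-\Phi=O(\la^{b'})$. By Lemma \ref{orbit}(ii), all derivatives of positive order of $\Phi_\zeta-\Phi$ are $O(\la^{-\delta})$. Since $\Phi$ is bi-Lipschitz and $\la Z$ is convex, $\Phi_\zeta$ is a diffeomorphism of $\la Z$ onto its image. Its inverse has bounded derivatives of every positive order, and $\det D\Phi_\zeta-1$ is $O(\la^{-\delta})$ with all its derivatives. The image contains $\supp\vartheta_\la$: for $w$ in this set, the equation $z=\Phi^{-1}(w-S_z\zeta)$ is solved by contraction in a ball of radius $C\la^{b'}$ about $\Phi^{-1}(w)$. Thus
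\[
a_\zeta=\big(\theta_\la/\det D\Phi_\zeta\big)\circ\Phi_\zeta^{-1},\qquad|\Phi_\zeta^{-1}-\Phi^{-1}|\le C\la^{b'},
\]
where $a_\zeta$ is extended by zero. It follows that $a_\zeta-\vartheta_\la=O(\la^{-\delta})$. The derivatives of positive order of $a_\zeta$ and of $\vartheta_\la$ are each $O(\la^{-\delta})$. The Calder\'on--Vaillancourt theorem gives $\|\Op(a_\zeta-\vartheta_\la)\|\le C\la^{-\delta}$, and integration in $\zeta$ gives (F3).

(b) The functions $\Wig\psi_z$ are bounded in $\calS$ and vanish for $|y|>r/2$. So (F1) and (F2) follow as above, with $b=0$ and $b'=1/4$. The same argument gives (F3) with $\delta=1/2$ when $\psi_z=\phi$. By \eqref{bessel} with $m=0$, replacing $\phi$ by $\psi_z$ changes $P_f$ by $O(\la^{-1/2})$.
\end{proof}

\subsection*{Step 3. Comparison of two frames}
\begin{lemma}\label{compare}
Let $\Omega'\Subset\Omega$, $m\in\re$ and $N,\delta>0$. There is $r_0>0$ with the following property. If $r\le r_0$, $f$ and $g$ are $(r,\delta)$-frames, and $u_0\in\Sigma^m$, then
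\begin{equation}\label{comp}
\sup_{z\in\Omega'_\la}|\br{u_0,f_z}|+\|\br{u_0,f_z}\|_{L^2(\Omega'_\la)}\le C\|\br{u_0,g_z}\|_{L^2(\Omega_\la)}+C\la^{-N}.
\end{equation}
\end{lemma}

\begin{proof}
By (F3), $P_f$ and $P_g$ are uniformly bounded. Hence so are the maps $h\mapsto\br{h,f_z}$ and $h\mapsto\br{h,g_z}$ from $L^2(\re^n)$ to $L^2(\Omega_\la)$, and their adjoints.

We need two more observations. By (F2) and \eqref{moyal},
\begin{equation}\label{orth}
|\br{f_z,g_{z'}}|+|\br{g_z,g_{z'}}|=O(\la^{-\infty})\qquad\text{if }d_\la(z,z')>2r .
\end{equation}
For $z\in\Omega_\la$, the symbol $(1-\vartheta_\la)(\Phi(z)+\zeta)$ vanishes for $|\zeta|\le c\la$. So it and all its derivatives are $O(\la^{-k}\br{\zeta}^k)$ for every $k$. Since $b<1$ in (F1),
\begin{equation}\label{shell}
\|\Op(1-\vartheta_\la)f_z\|+\|\Op(1-\vartheta_\la)g_z\|=O(\la^{-\infty})\qquad(z\in\Omega_\la).
\end{equation}

Take an integer $k\ge|m|$ and an integer $J$ with $J\delta\ge2n+4k+2N$. Choose $r_0$ so that $3Jr_0<\dist(\Omega',\partial\Omega)$. Put
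\[
\Omega^j_\la=\{z:d_\la(z,\Omega'_\la)\le3jr\}\subset\Omega_\la\qquad(0\le j\le J).
\]
Let $\nu$ be a complex measure on $\Omega'_\la$ of total variation at most $1$. Define
\[
h_0=\int f_z\,d\nu(z),\qquad h_{j+1}=h_j-(2\pi)^{-n}\int_{\Omega^{j+1}_\la}\br{h_j,g_z}g_z\,dz .
\]
Then $\|h_j\|\le C\|h_0\|\le C$. Moreover, $h_j$ is a superposition of the $f_z$ and $g_z$ with $z\in\Omega^j_\la$, with total mass $O(\la^n)$.

By \eqref{orth}, $h_{j+1}=h_j-P_gh_j+O(\la^{-\infty})$ in $L^2$. By \eqref{shell}, $h_j=\Op(\vartheta_\la)h_j+O(\la^{-\infty})$. Hence (F3) gives
\[
\|h_{j+1}\|\le C\la^{-\delta}\|h_j\|+O(\la^{-\infty}),
\]
and so $\|h_J\|\le C\la^{-J\delta}$. By (F1) and \eqref{T}, $\|h_J\|_{2k}\le C\la^{n+4k}$. Therefore
\[
\|h_J\|_k\le\|h_J\|^{1/2}\|h_J\|_{2k}^{1/2}\le C\la^{-N-n/2}.
\]
Write $h_0=h_J+\sum_{j<J}(h_j-h_{j+1})$ and use Schwarz's inequality in $z$. Since $u_0\in\Sigma^{-k}$, we obtain
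\[
|\br{u_0,h_0}|\le C\|h_0\|\,\|\br{u_0,g_z}\|_{L^2(\Omega_\la)}+C\la^{-N-n/2}.
\]
Taking $\nu$ to be a point mass bounds the supremum in \eqref{comp}. Next take $d\nu=c\la^{-n/2}G(z)dz$ with $\|G\|_{L^2(\Omega'_\la)}=1$ and $c$ small. Then $\|h_0\|\le C\la^{-n/2}$, and the bound for the $L^2$ norm follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{orbit}, case (i) is contained in case (iii). We treat (ii) and (iii) together. We may assume $\|\varphi\|=1$. Bounded values of $\la$ play no role.

Let $\Omega''\Subset\Omega'\Subset\Omega$ be open neighborhoods of $(x_0,\xi_0)$, with \eqref{ND} valid on $\Omega$ in case (iii). Let $g$ be the frame of Lemma \ref{frames}(a), so that $F_\la(z)=\br{u_0,g_z}$. We may assume $\delta\le1/2$. Given $N$, choose $r<\dist(\Omega',\partial\Omega)$ so small that Lemma \ref{compare} applies to both pairs of neighborhoods.

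Take $\phi,\chi\in C_0^\infty(\{|y|<r/2\})$ with $\|\phi\|=1$, $\phi(0)\ne0$ and $\chi=1$ near $\supp\phi$. Put $f_z=T_{\Phi(z)}M_z\chi E_z\phi$. By \eqref{dyson} with $J=0$ and Lemma \ref{frames}(b), $f$ is an $(r,\delta)$-frame. By \eqref{rep},
\begin{gather*}
W_\phi u(t)(z)=e^{-i\gamma_z}\big(G(z)+H(z)\big),\\
G(z)=\br{u_0,f_z},\qquad H(z)=\br{u_0,T_{\Phi(z)}M_z(1-\chi)E_z\phi}.
\end{gather*}
By \eqref{tail} and \eqref{bessel}, $\br{z}^{m+1}H\in L^2(\re^{2n})$. Thus $I_\sigma(H,\Omega)<\infty$ in case (ii). In case (iii), Lemma \ref{dyn} and \eqref{T} give $H=O(\la^{-\infty})$ on $\Omega_\la$. Applying Lemma \ref{compare} in both directions, we get
\begin{align}
\|G\|_{L^2(\Omega'_\la)}&\le C\|F_\la\|_{L^2(\Omega_\la)}+C\la^{-N},\label{one}\\
\sup_{\Omega''_\la}|F_\la|+\|F_\la\|_{L^2(\Omega''_\la)}&\le C\|G\|_{L^2(\Omega'_\la)}+C\la^{-N}.\label{two}
\end{align}

Suppose that $(C_\sigma)$ holds on $\Omega$ with $\sigma\in\re$, and take $N>\sigma$. By \eqref{one}, $I_\sigma(W_\phi u(t),\Omega')<\infty$. So $\Omega'\cap WF_\sigma(u(t))=\emptyset$ by (W1). If $(C_\infty)$ holds on $\Omega$, this applies to every real $\sigma$ with the same $\Omega'$. Hence $\Omega'\cap WF(u(t))=\emptyset$.

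Conversely, suppose $\Omega\cap WF_\sigma(u(t))=\emptyset$. If $\sigma\in\re$, take $N>\sigma$. Then (W2) gives $I_\sigma(G,\Omega')<\infty$, and \eqref{two} gives $(C_\sigma)$ on $\Omega''$. If $\sigma=\infty$, then (W2) gives $G=O(\la^{-\infty})$ on $\Omega'_\la$, and \eqref{two} gives $\sup_{\Omega''_\la}|F_\la|=O(\la^{-N})$. Since $N$ is arbitrary and $\Omega''$ does not depend on it, $(C_\infty)$ holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Condition \eqref{ND} holds by Lemma \ref{orbit}. Repeat the preceding proof with the second frame of Lemma \ref{frames}(a) as $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corrected}]
Let $u_0\in\Sigma^{-k}$. By \eqref{rep}, \eqref{dyson} and \eqref{T}, for $z\in\Omega_\la$,
\[
\big|e^{i\gamma_z}W_{\varphi_\la}u(t)(z)-W_{M_zE_z^J\varphi_\la}u_0(\Phi(z))\big|\le C\la^{k+bk}(\la^{3b-1}\log\la)^{J+1}.
\]
Since $b<1/3$, the right side is $O(\la^{-N})$ for all large $J$. So the condition in the theorem says that $W_{\varphi_\la}u(t)=O(\la^{-\infty})$ on $\Omega_\la$ for some $\Omega$. This is equivalent to $(x_0,\xi_0)\notin WF(u(t))$, by Theorem \ref{main} at time $0$ applied to the datum $u(t)$.
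\end{proof}

\section{Proofs of Theorem \ref{sharp} and Proposition \ref{sharpb}}
In this section $(x_0,\xi_0)=(0,e_1)$, $\la_j=\Lambda^j$ with a large constant $\Lambda\ge16$, and $z_j=(0,\la_je_1)$. The data will be lacunary sums of wave packets, taken over large $j$.

\begin{lemma}\label{lac}
Let $p_j=T_{w_j}\psi_j$, where $|w_j|\le C\la_j$ and the $\psi_j$ are bounded in $\calS$. Suppose that, for some $r>0$,
\begin{equation}\label{away}
\iint_{|x|<r}|\Wig p_j(\Phi(x,\xi))|\,dx\,d\xi=O(\la_j^{-\infty}).
\end{equation}
Then $\sum_jj^{-2}p_j$ satisfies $(C_\infty)$ at $(0,e_1)$ for every $0<b<1/2$ and every $\varphi$.
\end{lemma}

\begin{proof}
Take neighborhoods $\Omega'\Subset\Omega\subset\{|x|<r\}$. The $L^1$ norm of $\Wig p_j$ on $\Phi(\Omega_\la)$ is $O(\la^{-\infty})$, uniformly in $j$. This follows from \eqref{away} if $\la_j\ge\la^{1/2}$, and from the rapid decay of $\Wig\psi_j$ otherwise. By (F2) and \eqref{moyal}, $\br{p_j,T_{\Phi(z)}M_z\varphi_\la}=O(\la^{-\infty})$ uniformly in $j$ and $z\in\Omega'_\la$.
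\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $y^*=e_2/2$ if $n\ge2$, and $y^*=1/2$ if $n=1$. Fix $\phi_1\in C_0^\infty$ with $\phi_1\ge0$ and $\phi_1(y^*)>0$, supported in a small ball about $y^*$ of radius less than $1/4$. We first show that, for every $\phi\in C_0^\infty$ with $\phi\ge0$, $\phi(0)>0$ and sufficiently small support,
\begin{equation}\label{lower}
|\br{E_{z_j}\phi,\phi_1}|\ge c\la_j^{-1},\qquad|\br{E_{z_j}\phi_1,\phi}|\ge c\la_j^{-1}\qquad(j\text{ large}).
\end{equation}
The two proofs are the same, so we give the first.

Write $\la=\la_j$ and $z=z_j$. The supports of $\phi$ and $\phi_1$ are disjoint, so \eqref{dyson} gives
\[
\br{E_z\phi,\phi_1}=i\int_0^t\br{R_z(s)\phi,\phi_1}ds+O(\la^{-2}\log^2\la).
\]
By \eqref{local}, the integrand is $O(\br{x(s)}^{-2})$. Polynomial terms in the symbol of $R_z(s)$ give differential operators, so they do not contribute to it. We shall use that, for $a>0$, the operator $\Op(e^{-|y-a\eta|^2})$ on $\re^d$ has kernel
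\[
K_a(y,\tilde y)=(2\sqrt\pi a)^{-d}\exp\Big(i\frac{|y|^2-|\tilde y|^2}{2a}-\frac{|y-\tilde y|^2}{4a^2}\Big).
\]

\emph{The case $n\ge2$.} By Lemma \ref{orbit}(i), the derivatives of $e^{-|x|^2}$ have integrals $O(\la^{-1})$ along the orbit. By Gronwall's inequality, up to errors $O(\la^{-1})$,
\begin{gather*}
x(s)=\la\sin(s-t)e_1,\qquad A_z(s)=\mathrm{diag}(\cos(s-t),I_{n-1}),\\
B_z(s)=\mathrm{diag}(\sin(s-t),(s-t)I_{n-1}).
\end{gather*}
In the integrand we may replace the symbol of $R_z(s)$ by $\exp(-|x(s)+A_z(s)y+B_z(s)\eta|^2)$. Near each zero of $\sin(s-t)$ substitute $s=t-k\pi+\tau/\la$, and write $y=(y_1,y')$. Dominated convergence gives
\[
\la\int_0^t\br{R_z(s)\phi,\phi_1}ds\longrightarrow\sum_{0\le k\le t/\pi}\int_{L_k}\big\langle\Op\big(e^{-(\tau+y_1)^2}e^{-|y'-k\pi\eta'|^2}\big)\phi,\phi_1\big\rangle d\tau ,
\]
where each $L_k$ is $\re$ or a half-line. The term $k=0$ is zero, since its operator is a multiplication.

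For $k\ge1$, the operator multiplies by a positive function of $y_1$ and acts in $y'$ with kernel $K_{k\pi}$. This kernel has positive real part for $|y'|,|\tilde y'|\le1$. The points $0$ and $y^*$ have the same first coordinate. So each term with $k\ge1$ has positive real part. There is at least one such term because $t\ge\pi$, and \eqref{lower} follows.

\emph{The case $n=1$.} Choose a smooth function $X$ with $X<0$ on $(0,t)$, $X(s)=-s$ near $0$, and $X(s)=s-t$ near $t$. Let $L\Subset(0,t)$ be a closed interval whose interior contains $\supp\ddot X$. Choose $\chi\in C_0^\infty(\re\setminus\{0\})$ equal to $1$ near $X(L)$, and take $\Lambda$ so large that the functions $\chi(\cdot/\la_j)$ have disjoint supports. The potential
\[
V(s,x)=e^{-x^2}-\ddot X(s)\sum_j\la_j\chi(x/\la_j)\,x
\]
has order $2$. Without the term $e^{-x^2}$, the curve $\la_jX(s)$ is an orbit along which the Hessian vanishes. So, up to errors $O(\la^{-1})$,
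\[
x(s)=\la X(s),\qquad A_z(s)=1,\qquad B_z(s)=s-t .
\]
As before, only the zeros $s=0$ and $s=t$ of $X$ matter, and $s=t$ contributes nothing. The limit is $\br{\Op(a)\phi,\phi_1}$ with
\[
a(y,\eta)=\int_0^\infty e^{-(y-t\eta-\tau)^2}d\tau .
\]
Since $\partial_\eta a=-te^{-(y-t\eta)^2}$, the kernel of $\Op(a)$ off the diagonal is $-itK_t(y,\tilde y)/(y-\tilde y)$. It is continuous and nonzero there. So the limit is nonzero when the supports are small, and \eqref{lower} follows.

\emph{Proof of (a).} Put $p_j=T_{\Phi(z_j)}M_{z_j}\phi_1$ and $u_0=\sum j^{-2}p_j$. The function $\Wig\phi_1$ vanishes for $|y|<1/4$. So \eqref{lin} gives \eqref{away} with $r=1/8$, and $u_0$ satisfies $(C_\infty)$ at $(0,e_1)$.

For $i\ne j$ we have $|\Phi(z_i)-\Phi(z_j)|\ge c\la_j$. Hence \eqref{rep}, \eqref{T} and \eqref{lower} give
\[
|W_\phi u(t)(z_j)|=j^{-2}|\br{\phi_1,E_{z_j}\phi}|+O(\la_j^{-\infty})\ge cj^{-2}\la_j^{-1}.
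\]
Suppose that $(0,e_1)\notin WF_\sigma(u(t))$ with $\sigma\in\re$. Then $u(t)=v_1+v_2$ with $v_1\in H^\sigma$ and $(0,e_1)\notin WF(v_2)$. Since $\|T_{z_j}\phi\|_{H^{-\sigma}}=O(\la_j^{-\sigma})$, the left side above is $O(\la_j^{-\sigma})$ when $\supp\phi$ is small. This forces $\sigma\le1$.

\emph{Proof of (b).} Put $\tilde u(t)=\sum j^{-2}T_{z_j}\phi_1$, which vanishes near $0$. Put $f_z=T_{\Phi(z)}M_z\phi$ with $\|\phi\|=1$. In the same way as in (a),
\[
|\br{\tilde u_0,f_{z_j}}|=j^{-2}|\br{E_{z_j}\phi_1,\phi}|+O(\la_j^{-\infty})\ge cj^{-2}\la_j^{-1}.
\]
Let $\Omega'\Subset\Omega$ be any small neighborhoods of $(0,e_1)$. Take $\supp\phi$ so small that Lemma \ref{compare} applies with $N=2$. There is $c'>0$ such that $z_j\in\Omega'_\la$ for $\la_j\le\la\le(1+c')\la_j$. For these $\la$, \eqref{comp} shows that the transform $F_\la$ of $\tilde u_0$ satisfies
\[
\|F_\la\|_{L^2(\Omega_\la)}\ge cj^{-2}\la_j^{-1}.
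\]
So $(C_\sigma)$ fails for every $\sigma>1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharpb}]
Put $l=3$ and $\rho=2$ in case (a), and $l=2$ in case (b). Put $b_*=(l-\rho)/(l-1)$, which equals $1/2$ and $2-\rho$ respectively. Let $\beta\in C_0^\infty((t/3,2t/3))$ be nonnegative and nonzero. Let $\chi\in C_0^\infty(\{t/8<|x|<t\})$ equal $1$ near the segment $\{-\tau e_1:t/3\le\tau\le2t/3\}$. The potential
\[
V(s,x)=\beta(s)\sum_j\la_j^{\rho-l}\chi(x/\la_j)\big(x_1+\la_j(t-s)\big)^l
\]
has order $\rho$. We take $\beta$ so small that $\omega t<\pi$.

Put $M=e^{-it\triangle/2}$ and $S(y,\eta)=(y-t\eta,\eta)$. The orbit through $z_j$ is the straight line $\la_j(s-t)e_1$. In case (a) the Hessian vanishes along it, so $M_{z_j}=M$ and $D\Phi(z_j)=S$. Thus in both cases
\[
F_{\la_j}(z_j)=\br{u_0,g_j},\qquad g_j=T_{\Phi(z_j)}M\varphi_{\la_j}.
\]

Consider the orbit that starts at time $0$ from $w_j=\Phi(z_j)+S(0,\la_j^{b_*}e_1)$. It stays on the $x_1$ axis. The deviation $Y(s)=x_1(s)+\la_j(t-s)$ solves
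\[
\ddot Y=-l\beta(s)\la_j^{\rho-l}Y^{l-1},\qquad Y(0)=-t\la_j^{b_*},\qquad\dot Y(0)=\la_j^{b_*},
\]
as long as $|Y|\le2t\la_j^{b_*}$. In this range $\ddot Y=O(1)$, by the choice of $b_*$. Hence $Y(s)=(s-t)\la_j^{b_*}+O(1)$ on $[0,t]$, and
\[
Y(t)=\int_0^t(t-s)\ddot Y(s)\,ds\longrightarrow y_*:=l\int_0^t\beta(s)(s-t)^lds\ne0 .
\]
So $z_j'=\Phi^{-1}(w_j)$ has position $(y_*+o(1))e_1$, and $z'_j-z_j=O(\la_j^{b_*})$.

Take $\phi\in C_0^\infty(\{|y|<|y_*|/4\})$ with $\phi(0)=1$. Put $p_j=T_{w_j}M\phi$ and $u_0=\sum j^{-2}p_j$. By Lemma \ref{orbit}(ii) or (iii), there is $\epsilon>0$ such that $D\Phi=S+O(\la_j^{-2\epsilon})$ within distance $\la_j^\epsilon$ of $z_j'$. Hence
\[
\Phi^{-1}(w_j+S\zeta)=z_j'+\zeta+o(1)\qquad(|\zeta|\le\la_j^\epsilon).
\]
This gives \eqref{away} with $r=|y_*|/2$. By Lemma \ref{lac} and Theorem \ref{main}(i), applied with any admissible exponent, $(0,e_1)\notin WF(u(t))$.

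Now let $b_*\le b<1$. By \eqref{T}, $\br{p_i,g_j}=O(\la_j^{-\infty})$ uniformly in $i\ne j$. On the other hand,
\begin{align*}
|\br{p_j,g_j}|&=\big|\br{T_{(0,\la_j^{b_*}e_1)}\phi,\varphi_{\la_j}}\big|\\
&=\la_j^{-nb/2}\Big|\int e^{i\la_j^{b_*-b}y_1}\phi(\la_j^{-b}y)e^{-|y|^2}dy\Big|\ge c\la_j^{-nb/2}.
\end{align*}
So $|F_{\la_j}(z_j)|\ge cj^{-2}\la_j^{-nb/2}$, and $(C_\infty)$ fails at $(0,e_1)$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{orbit}}\label{app}
\begin{proof}
The Hamilton vector field has linear growth, and its derivatives of positive order are bounded. Liouville's theorem and Gronwall's inequality give the assertions preceding (i).

(i) Let $\la=|z|$ be large. Then $|z(s)|\ge4c\la$ and $|\dot z(s)|\le C\la$ on $[0,t]$. Divide $[0,t]$ into a bounded number of intervals, on each of which $z(s)$ varies by at most $c\la$. On each interval, either $|x(s)|\ge c\la$ throughout, or $e\cdot\dot x(s)\ge c\la$ throughout for a fixed unit vector $e$. Hence
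\[
\big|\{s\in[0,t]:\br{x(s)}\le L\}\big|\le CL/\la\qquad(L\ge1).
\]
Summation over dyadic $L\le C\la$ gives (i).

(ii) For $|\alpha|\ge2$, the function $\partial_z^\alpha z(s)$ vanishes at $s=t$. It solves the linearized equation with a source term. Each summand of the source is a derivative of $V$ of order at least $3$, evaluated at $x(s)$, times bounded derivatives of the flow. So the source is $O(\br{x(s)}^{-1})$, and (ii) follows from (i).

(iii) The linearized equation differs from that of $\frac12q(s)|x|^2$ by the coefficient $\nabla^2v(s,x(s))=O(\br{x(s)}^{\rho-2})$. By (i) and Gronwall's inequality, the two fundamental matrices differ by $O(|z|^{-\kappa}\log|z|)$ on $[0,t]$.

It remains to prove \eqref{ND}. Let $z=(x,\xi)\in\Omega_\la$, so that $x$ is bounded and $|\xi|$ is comparable to $\la$.

Suppose first that $V$ is as in Corollary \ref{cor}. Let $h$ solve $\ddot h=-qh$ with $h(t)=0$ and $\dot h(t)=1$. Since $\nabla v=O(\la^{1-\kappa})$ along the orbit,
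\[
x(s)=h(s)\xi+O(\la^{1-\kappa}),\qquad B_z(s)=h(s)I+O(\la^{-\kappa}\log\la).
\]
Hence $\|B_z(s)\|\le C\la^{-1}|x(s)|+C\la^{-\kappa/2}$, which implies \eqref{ND}.

Now suppose that $\omega t<\pi$. Choose $\omega_1>\omega$ with $\omega_1t<\pi$. Choose $L$ so that $\nabla^2V\le\omega_1^2$ for $|x|\ge L$ and $0\le s\le t$. Then
\[
\nabla V(s,x)=Q(s,x)x+O(1),\qquad Q(s,x)=\int_{0\le\tau\le1,\ \tau|x|\ge L}\nabla^2V(s,\tau x)\,d\tau .
\]
The matrix $Q$ is continuous, bounded and symmetric, and $Q\le\omega_1^2$. It follows that $x(s)=Y(s)+O(1)$, where
\[
\ddot Y=-Q(s,x(s))Y,\qquad Y(t)=0,\qquad\dot Y(t)=\xi .
\]
Put $p(\tau)=|Y(t-\tau)|$. Then $p(0)=0$, $p'(0+)=|\xi|$, and $p''\ge-\omega_1^2p$ as long as $p>0$. So $p'\sin\omega_1\tau-\omega_1p\cos\omega_1\tau$ is nondecreasing, and it starts from $0$. Therefore $p(\tau)/\sin\omega_1\tau$ is nondecreasing, $p$ stays positive, and
\[
p(\tau)\ge|\xi|\,\frac{\sin\omega_1\tau}{\omega_1}\ge c\la\tau\qquad(0\le\tau\le t).
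\]
Thus $\br{x(s)}\ge c\la(t-s)$. Since $\|B_z(s)\|\le C(t-s)$, condition \eqref{ND} holds with $\epsilon=1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} F.~Abe and K.~Kato, {\em $H^s$ wave front set for Schr\"odinger equations with sub-quadratic potential}, SUT J. Math. {\bf 57} (2021), 17--34.
\bibitem{AM} F.~Abe and R.~Muramatsu, {\em Wave front set of solutions to Schr\"odinger equations with time-dependent magnetic fields}, arXiv:2602.10741.
\bibitem{BCG} P.~Boggiatto, E.~Cordero and K.~Gr\"ochenig, {\em Generalized anti-Wick operators with symbols in distributional Sobolev spaces}, Integral Equations Operator Theory {\bf 48} (2004), 427--442.
\bibitem{CR} M.~Combescure and D.~Robert, {\em Semiclassical spreading of quantum wave packets and applications near unstable fixed points of the classical flow}, Asymptot. Anal. {\bf 14} (1997), 377--404.
\bibitem{CF} A.~C\'ordoba and C.~Fefferman, {\em Wave packets and Fourier integral operators}, Comm. Partial Differential Equations {\bf 3} (1978), 979--1005.
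\bibitem{D1} S.~Doi, {\em Dispersion of singularities of solutions for Schr\"odinger equations}, Comm. Math. Phys. {\bf 250} (2004), 473--505.
\bibitem{D2} S.~Doi, {\em Propagation, dispersion, and creation of singularities of solutions for Schr\"odinger equations}, RIMS K\^oky\^uroku {\bf 1364} (2004).
\bibitem{Fo} G.~B.~Folland, Harmonic Analysis in Phase Space, Princeton Univ. Press, 1989.
\bibitem{Fu} D.~Fujiwara, {\em Remarks on convergence of the Feynman path integrals}, Duke Math. J. {\bf 47} (1980), 559--600.
\bibitem{Ha} G.~A.~Hagedorn, {\em Semiclassical quantum mechanics I}, Comm. Math. Phys. {\bf 71} (1980), 77--93.
\bibitem{HW} A.~Hassell and J.~Wunsch, {\em The Schr\"odinger propagator for scattering metrics}, Ann. of Math. {\bf 162} (2005), 487--523.
\bibitem{Ho} L.~H\"ormander, The Analysis of Linear Partial Differential Operators I, III, Springer, 1983, 1985.
\bibitem{IK} S.~Ito and K.~Kato, {\em Wave front set of solutions to Schr\"odinger equations with perturbed harmonic oscillators}, arXiv:1908.08358.
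\bibitem{KMS} T.~Kanai, R.~Muramatsu and Y.~Sugiyama, {\em Wave front set of solutions to the fractional Schr\"odinger equation}, arXiv:2602.17406.
\bibitem{KRY} L.~Kapitanski, I.~Rodnianski and K.~Yajima, {\em On the fundamental solution of a perturbed harmonic oscillator}, Topol. Methods Nonlinear Anal. {\bf 9} (1997), 77--106.
\bibitem{KI} K.~Kato and S.~Ito, {\em Singularities for solutions to time dependent Schr\"odinger equations with sub-quadratic potential}, SUT J. Math. {\bf 50} (2014), 383--398; arXiv:1408.1478.
\bibitem{KKI} K.~Kato, M.~Kobayashi and S.~Ito, {\em Remark on characterization of wave front set by wave packet transform}, arXiv:1408.1370.
\bibitem{KOY} K.~Kato, T.~Ogawa and T.~Yoneyama, {\em Wave front set for solutions to Schr\"odinger equations with time-dependent variable coefficients}, arXiv:1910.05012.
\bibitem{MN} S.~Mao and S.~Nakamura, {\em Wave front set for solutions to perturbed harmonic oscillators}, arXiv:0810.1577.
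\bibitem{MMT} J.~Marzuola, J.~Metcalfe and D.~Tataru, {\em Wave packet parametrices for evolutions governed by PDO's with rough symbols}, arXiv:math/0611252.
\bibitem{N} S.~Nakamura, {\em Semiclassical singularities propagation property for Schr\"odinger equations}, J. Math. Soc. Japan {\bf 61} (2009), 177--211.
\bibitem{Y} K.~Yajima, {\em Smoothness and nonsmoothness of the fundamental solution of time dependent Schr\"odinger equations}, Comm. Math. Phys. {\bf 181} (1996), 605--629.
\bibitem{Z} S.~Zelditch, {\em Reconstruction of singularities for solutions of Schr\"odinger's equation}, Comm. Math. Phys. {\bf 90} (1983), 1--26.
\end{thebibliography}
\end{document}
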